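\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of explicit zero-counting formulae]{A short proof of
explicit zero-counting formulae for Dirichlet $L$-functions and Dedekind
zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trudgian's explicit estimates for the number of zeros of Dirichlet
$L$-functions and Dedekind zeta-functions are deduced, with smaller constants,
from the explicit formula and one elementary inequality for the hyperbolic
secant. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction and Results}

Write $N(T,\chi)$ and $N_K(T)$ for the number of zeros $\rho=\beta+i\gamma$,
counted with multiplicity, that $L(s,\chi)$ and $\zeta_K(s)$ have with
$0<\beta<1$ and $|\gamma|\le T$. We give a short proof of the next two theorems.

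\begin{theorem}\label{T1}
For every primitive nonprincipal character $\chi$ modulo $k$ and every $T\ge1$,
\[
\left|N(T,\chi)-\frac T\pi\log\frac{kT}{2\pi e}\right|\le 0.248\log kT+6.286 .
\]
More generally, for $0<\eta\le\frac12$ and $T\ge T_0\ge1$ the left side is at
most $C_1\log kT+C_2$, where $C_1=(1+2\eta)/(2\pi)$ and
\begin{equation}\label{C2}
C_2=\frac4\pi\left\{1+\frac1{2\eta}+\log\Big(1+\frac1\eta\Big)\right\}
+\frac14+\frac{0.61}{T_0}+C_1\log\frac{1+3.5/T_0}{2\pi}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For every number field $K$, of degree $n_K$ and absolute discriminant $d_K$, and
every $T\ge1$,
\[
\left|N_K(T)-\frac T\pi\log\Big\{d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big\}\right|
\le0.248\log(d_KT^{n_K})+6.286\,n_K+2.870 .
\]
More generally, for $0<\eta\le\frac12$ and $T\ge T_0\ge1$ the left side is at
most $D_1\log(d_KT^{n_K})+D_2n_K+D_3$, where $D_1=C_1$, $D_2=C_2$ and
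$D_3=2+2/\sinh(\pi T_0/2)$.
\end{theorem}

These contain Theorems 1 and 2 of Trudgian \cite{Tr}, which sharpened work of
McCurley \cite{Mc} and of Kadiri and Ng \cite{KN}. Trudgian states
$(C_1,C_2)=(0.317,6.401)$ and $(D_1,D_2,D_3)=(0.317,6.333,3.482)$, and tabulates
ten rows of constants for each theorem, for $T\ge1$ and for
$T\ge10$.\footnote{We quote the version of 9 October 2013. The journal version
has slightly different constants. Its triple $(0.316,5.872,3.655)$ is covered by
$\eta=2/5$ in Table \ref{tab}.} Table \ref{tab} shows that $\eta=5/18$ gives the
first five rows of both his tables, and that $\eta=1/2$ gives the last five.

\begin{table}[ht]
\caption{Constants in Theorems \ref{T1} and \ref{T2}, rounded up, and the least
entry of each column in the indicated rows of \cite[Tables 1, 2]{Tr}}
\label{tab}
\centering
\begin{tabular}{lccccccc}
\hline\hline
 & & \multicolumn{3}{c}{$T\ge1$} & \multicolumn{3}{c}{$T\ge10$}\\
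 & $C_1=D_1$ & $C_2$ & $D_2$ & $D_3$ & $C_2$ & $D_2$ & $D_3$\\ \hline
\cite{Tr}, rows 1--5  & 0.248 & 6.401 & 6.333 & 3.005 & 5.616 & 5.593 & 2.069\\
$\eta=5/18$           & 0.248 & 6.286 & 6.286 & 2.870 & 5.439 & 5.439 & 2.001\\ \hline
\cite{Tr}, rows 6--10 & 0.334 & 5.294 & 5.225 & 3.607 & 4.363 & 4.339 & 2.153\\
$\eta=1/2$            & 0.319 & 4.700 & 4.700 & 2.870 & 3.767 & 3.767 & 2.001\\ \hline
$\eta=2/5$            & 0.287 & 5.225 & 5.225 & 2.870 & 4.331 & 4.331 & 2.001\\
$\eta=1/20$           & 0.176 & 18.69 & 18.69 & 2.870 & 17.93 & 17.93 & 2.001\\
\hline\hline
\end{tabular}
\end{table}

The argument of \cite{Tr} combines Jensen's formula, convexity bounds and a
trick of Backlund \cite{Ba}. Bennett, Martin, O'Bryant and Rechnitzer
\cite{BMOR} found an error in its handling of the parameters. They repaired and
sharpened it for $L(s,\chi)$, and Hasanalizade, Shen and Wong \cite{HSW} did so
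for $\zeta_K(s)$. The simplest earlier proof known to us, and the closest to
ours, is Amberger's \cite{Am}. He bounds the contribution of each zero to the
argument of $\zeta_K$ by a harmonic function whose sum over the zeros can be
evaluated in $\Re s>1$. His key inequality has four numerically chosen
parameters and is verified by computer. Bellotti and Wong \cite{BW} add a fifth
parameter and extend the method to a class that includes $L(s,\chi)$.

Here the corresponding step, Lemma \ref{key}, reduces to
$\sin\phi\ge2\phi/\pi$. We trap the indicator function of $[-T,T]$ between two
test functions and apply the explicit formula. This plan is due, on the Riemann
hypothesis, to Goldston and Gonek \cite{GG}, and we follow the form given to it
by Carneiro, Chandee and Milinovich \cite{CCM}. Our test functions have the
shape of those of Beurling and Selberg (see \cite{Va}): a smoothed indicator,
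plus or minus a bump at each endpoint. To control zeros off the critical line we
divide the Fourier transform by a hyperbolic cosine, a device from the
discriminant bounds of Odlyzko and Poitou \cite{Od,Po}. What we have not found
elsewhere is the observation that this device yields, besides positivity, a
majorant and a minorant valid on the whole critical strip.

The explicit formula and two facts about the gamma factor are recorded in
\S\ref{S2}, and the test functions are constructed in \S\ref{S3}. We deduce
Theorem \ref{T1} in \S\ref{S4} and Theorem \ref{T2} in \S\ref{S5}.

Any $C_1>1/(2\pi)=0.1591\ldots$ is admissible above, whereas the least value in
\cite{Am,BW} is $0.1892$. On the other hand, for the values of $C_1$ that they
treat, Bellotti and Wong have a smaller $C_2$ than ours. Under the generalised
Riemann hypothesis the error has a smaller order of magnitude \cite{CCM}. We use
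nothing about the position of the zeros beyond $0<\beta<1$.

\section{Estimating $N(T,\chi)$}\label{S2}

Let $\psi=\Gamma'/\Gamma$, and for $a\in\{0,1\}$ put
\[
\Omega_a(t)=\Re\,\psi\Big(\frac{2a+1}4+\frac{it}2\Big)-\log\pi .
\]
We need the integral of $\Omega_a$ over $[-T,T]$ and an upper bound for
$\Omega_a$. Both come from Stirling's formula \cite[Ch.~8, \S4]{Ol}: for
$\Re z>0$,
\[
\log\Gamma(z)=(z-\tfrac12)\log z-z+\tfrac12\log2\pi+J(z),\qquad
J(z)=\int_0^\infty\frac{\{u\}-\{u\}^2}{2(z+u)^2}\,du,
\]
where $\{u\}$ is the fractional part of $u$. Since
$0\le\{u\}-\{u\}^2\le\frac14$ and $|z+u|^2\ge|z|^2+u^2$, we have
$|J(z)|\le\pi/(16|z|)$ and $|J'(z)|\le1/(4|z|^2)$.

Take $z=(2a+1)/4+iT/2$. Then
$\int_{-T}^T\Omega_a(t)\,dt=4\Im\log\Gamma(z)-2T\log\pi$, and
\[
\Im\log\Gamma(z)=\frac T2\log\frac T{2e}
+\frac T4\log\Big(1+\frac{(2a+1)^2}{4T^2}\Big)+\frac{2a-1}4\arg z+\Im J(z).
\]
The last three terms are at most $9/(16T)$, $\pi/8$ and $\pi/(8T)$ in absolute
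value. As $9/(8\pi)+1/4<0.61$, it follows that
\begin{equation}\label{main}
\left|\frac1{2\pi}\int_{-T}^T\Omega_a(t)\,dt-\frac T\pi\log\frac T{2\pi e}\right|
\le\frac14+\frac{0.61}T .
\end{equation}

Next, $\psi(z)=\log z-1/(2z)+J'(z)$ gives $\Re\,\psi(z)\le\log|z|$ whenever
$\Re z\ge\frac12$. The reflection formula $\psi(1-z)-\psi(z)=\pi\cot\pi z$ gives
$\Omega_1(t)-\Omega_0(t)=\pi/\cosh\pi t$. Hence, for real $t$,
\begin{equation}\label{upper}
\Omega_0(t)\le\Omega_1(t)\le\log\frac{|t|+3/2}{2\pi}.
\end{equation}

The zeros enter through the following classical identity of Weil \cite{We}; see
\cite[\S4]{CCM} for this form of it.

\begin{Lem}[The explicit formula]\label{EF}
Let $h(z)$ be even and holomorphic in a strip $|\Im z|<\delta$ with
$\delta>\frac12$, real for real $z$, and $O(|z|^{-2})$ as $|\Re z|\to\infty$.
Put $\widehat h(x)=\frac1{2\pi}\int_{\mathbb R}h(t)e^{-ixt}\,dt$. If $\chi$ is
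primitive and nonprincipal modulo $k$, and $\chi(-1)=(-1)^a$ with
$a\in\{0,1\}$, then
\begin{equation}\label{weil}
\begin{split}
\sum_\rho h\Big(\frac{\rho-1/2}i\Big)
={}&\frac1{2\pi}\int_{\mathbb R}h(t)\{\log k+\Omega_a(t)\}\,dt\\
&-2\sum_{m\ge2}\frac{\Lambda(m)\Re\chi(m)}{\sqrt m}\,\widehat h(\log m),
\end{split}
\end{equation}
where $\rho$ runs, with multiplicity, over the zeros of $L(s,\chi)$ with
$0<\beta<1$. The sums and the integral converge absolutely.
\end{Lem}

\section{The Hyperbolic Secant}\label{S3}

From now on $\delta=\frac12+\eta$, so that $\frac12<\delta\le1$. For
$|\Im z|<\delta$ define
\begin{gather*}
\kappa(z)=\frac1{2\delta\cosh(\pi z/(2\delta))},\\
H(z)=\int_{-T}^T\kappa(z-u)\,du,\qquad
E(z)=\delta\{\kappa(z-T)+\kappa(z+T)\}.
\end{gather*}
Let $I$ be the indicator function of the closed interval $[-T,T]$. On every
horizontal line in the strip, $\Re\kappa$ turns out to be a probability density
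whose tail is at most $\delta$ times the density itself. This is the reason for
the next lemma.

\begin{Lem}\label{key}
If $t,b$ are real and $|b|<\delta$, then $0<\Re H(t+ib)<1$ and
\[
|\Re H(t+ib)-I(t)|\le\Re E(t+ib).
\]
\end{Lem}

\begin{proof}
Fix $b$, and put
\[
x=\frac{\pi t}{2\delta},\qquad c=\cos\frac{\pi b}{2\delta}\in(0,1],\qquad
R=\sqrt{\sinh^2x+c^2}\le\cosh x .
\]
The number $\cosh(\pi(t+ib)/(2\delta))$ has real part $c\cosh x$ and modulus
$R$. Therefore
\begin{equation}\label{p}
|\kappa(t+ib)|=\frac1{2\delta R},\qquad
p(t):=\Re\kappa(t+ib)=\frac{c\cosh x}{2\delta R^2}
=\frac1\pi\frac d{dt}\arctan\frac{\sinh x}c .
\end{equation}
Thus $p$ is even and positive, with integral $1$. For $t\ge0$ its tail
$\tau(t)=\int_t^\infty p(u)\,du$ equals $\phi/\pi$, where
$\phi=\frac\pi2-\arctan(c^{-1}\sinh x)$. Here $0<\phi\le\frac\pi2$ and
$\sin\phi=c/R$, so
\begin{equation}\label{tail}
\tau(t)=\frac\phi\pi\le\frac{\sin\phi}2=\frac c{2R}
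\le\frac{c\cosh x}{2R^2}=\delta p(t).
\end{equation}

Now $\Re H(t+ib)=\int_{t-T}^{t+T}p(u)\,du$, which lies in $(0,1)$. By symmetry
we may suppose that $t\ge0$, and then
\[
\Re H(t+ib)-I(t)=
\begin{cases}
-\tau(T-t)-\tau(t+T)&\text{if }t\le T,\\
\phantom{-}\tau(t-T)-\tau(t+T)&\text{if }t>T.
\end{cases}
\]
By \eqref{tail}, either expression has absolute value at most
$\delta\{p(t-T)+p(t+T)\}$, which is $\Re E(t+ib)$.
\end{proof}

\subsection{Applying Lemma \ref{key}}
Put $h_\pm=H\pm E$. These functions are even and holomorphic in
$|\Im z|<\delta$, and real on the real axis. They decay exponentially by
\eqref{p}, so Lemma \ref{EF} applies to them. For each zero, the point
$(\rho-\frac12)/i$ has real part $\gamma$ and lies in this strip. Summing Lemma
\ref{key} over the zeros gives
\begin{equation}\label{trap}
\sum_\rho\Re h_-\Big(\frac{\rho-1/2}i\Big)\le N(T,\chi)
\le\sum_\rho\Re h_+\Big(\frac{\rho-1/2}i\Big),
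\end{equation}
whether or not $\pm T$ is the ordinate of a zero. Finally, the standard integral
\begin{equation}\label{sech}
\int_{\mathbb R}\kappa(t)e^{-ixt}\,dt=\frac1{\cosh\delta x}
\end{equation}
shows that
\begin{equation}\label{hat}
\widehat h_\pm(x)=\frac1{\pi\cosh\delta x}
\Big(\frac{\sin Tx}x\pm\delta\cos Tx\Big),\qquad
\widehat h_\pm(0)=\frac{T\pm\delta}\pi .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S4}

We estimate the right side of \eqref{weil} for $h=h_\pm$. By \eqref{hat}, the
term in $\log k$ is exactly $\frac T\pi\log k\pm C_1\log k$, since
$C_1=\delta/\pi$.

\subsection{The gamma factor}
On the real line put $w_\pm=\pm(h_\pm-I)/(2\delta)$. Lemma \ref{key} and
\eqref{hat} give
\[
0\le w_\pm(t)\le\kappa(t-T)+\kappa(t+T),\qquad\int_{\mathbb R}w_\pm(t)\,dt=1 .
\]
Differentiating \eqref{sech} twice at $x=0$ gives
$\int u^2\kappa(u)\,du=\delta^2$, so $\int|u|\kappa(u)\,du\le\delta$ by the
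Cauchy--Schwarz inequality. Since $|t|\le T+\min(|t-T|,|t+T|)$, we obtain
\[
\int_{\mathbb R}|t|\,w_\pm(t)\,dt\le T+2\delta\le T+2 .
\]
Hence $\int w_\pm\Omega_a\le\log\{(T+3.5)/(2\pi)\}$, by \eqref{upper} and the
concavity of the logarithm. Writing $h_\pm=I\pm2\delta w_\pm$ and using
\eqref{main}, we conclude that
\begin{equation}\label{gamma}
\pm\left\{\frac1{2\pi}\int_{\mathbb R}h_\pm(t)\Omega_a(t)\,dt
-\frac T\pi\log\frac T{2\pi e}\right\}
\le\frac14+\frac{0.61}T+C_1\log\frac{T+3.5}{2\pi}.
\end{equation}

\subsection{The primes}
We use the well-known bounds $\zeta(1+\eta)\le1+1/\eta$ and
\[
-\zeta'(1+\eta)=\sum_{j\ge1}\log\Big(1+\frac1j\Big)\sum_{m>j}\frac1{m^{1+\eta}}
\le\sum_{j\ge1}\frac1j\cdot\frac1{\eta j^{\eta}}=\frac{\zeta(1+\eta)}\eta .
\]
Since $\cosh(\delta\log m)\ge m^\delta/2$, formula \eqref{hat} gives
\begin{equation}\label{primes}
\begin{split}
2\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\,|\widehat h_\pm(\log m)|
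&\le\frac4\pi\sum_{m\ge2}\frac{\Lambda(m)}{m^{1+\eta}}
\Big(\delta+\frac1{\log m}\Big)\\
&=\frac4\pi\Big\{-\delta\,\frac{\zeta'}\zeta(1+\eta)+\log\zeta(1+\eta)\Big\}\\
&\le\frac4\pi\Big\{1+\frac1{2\eta}+\log\Big(1+\frac1\eta\Big)\Big\}.
\end{split}
\end{equation}

\subsection{Conclusion}
For $T\ge T_0$ the right sides of \eqref{gamma} and \eqref{primes} add up to at
most $C_1\log T+C_2$. So \eqref{trap} and \eqref{weil} give, for both signs,
\[
\pm\Big\{N(T,\chi)-\frac T\pi\log\frac{kT}{2\pi e}\Big\}\le C_1\log kT+C_2 .
\]

For $\eta=5/18$ we have $C_1=7/(9\pi)=0.24757\ldots$, and the first term of
\eqref{C2} is $\frac4\pi(2.8+\log4.6)=5.5081\ldots$. For $\eta=1/2$ these
numbers are $1/\pi=0.31830\ldots$ and $\frac4\pi(2+\log3)=3.9452\ldots$. The
last logarithm in \eqref{C2} is $-0.3337\ldots$ for $T_0=1$ and $-1.5377\ldots$
for $T_0=10$. This gives $C_1$ and $C_2$ in the corresponding rows of Table
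\ref{tab}; the other rows are obtained by the same substitution. The case
$\eta=5/18$, $T_0=1$ is the first assertion of Theorem \ref{T1}.\qed

\section{The Dedekind zeta-function}\label{S5}

Let $K$ have $r_1$ real and $r_2$ complex places, so that $n_K=r_1+2r_2$. Write
$-\zeta_K'(s)/\zeta_K(s)=\sum_m\Lambda_K(m)m^{-s}$ for $\Re s>1$. The residue
degrees of the primes above a rational prime sum to at most $n_K$, so
$0\le\Lambda_K(m)\le n_K\Lambda(m)$. For $h$ as in Lemma \ref{EF}, the explicit
formula for $\zeta_K(s)$ (see again \cite{We} and \cite[\S4]{CCM}) is
\begin{equation}\label{weilK}
\begin{split}
\sum_\rho h\Big(\frac{\rho-1/2}i\Big)
={}&\frac1{2\pi}\int_{\mathbb R}h(t)
\{\log d_K+(r_1+r_2)\Omega_0(t)+r_2\Omega_1(t)\}\,dt\\
&-2\sum_{m\ge2}\frac{\Lambda_K(m)}{\sqrt m}\,\widehat h(\log m)+2h(i/2),
\end{split}
\end{equation}
where $\rho$ now runs over the zeros of $\zeta_K(s)$ with $0<\beta<1$.

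Lemma \ref{key} gives \eqref{trap} with $N_K(T)$ in place of $N(T,\chi)$. Take
$h=h_\pm$ in \eqref{weilK}. Apply \eqref{hat} to the term in $\log d_K$,
\eqref{gamma} to each of the $n_K$ terms $\Omega_a$, and \eqref{primes} to the
sum over $m$. For $T\ge T_0$ the result is
\begin{multline*}
\pm\Big(N_K(T)-\frac T\pi\log\Big\{d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big\}\Big)\\
\le C_1\log d_K+n_K(C_1\log T+C_2)+2|\Re h_\pm(i/2)| .
\end{multline*}
Only the last term, which comes from the pole, is new. We have
$0<\Re H(i/2)<1$ by Lemma \ref{key}, and
$|E(i/2)|\le1/\sinh(\pi T/(2\delta))$ by \eqref{p}. Since $\delta\le1$,
\[
2|\Re h_\pm(i/2)|\le2+\frac2{\sinh(\pi T_0/2)}=D_3 .
\]
This is less than $2.870$ for $T_0=1$ and less than $2.001$ for $T_0=10$, which
proves Theorem~\ref{T2}.\qed

\end{document}
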